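\documentclass[aps,pra,onecolumn,floatfix]{revtex4-2}
\usepackage{amsmath,amssymb,bm}

\newcommand{\ua}{\uparrow}
\newcommand{\da}{\downarrow}
\newcommand{\tot}{\mathrm{tot}}
\newcommand{\GP}{\mathrm{GP}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\db}{\bar{\partial}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Exact excitation gap and limits of the vortex-lattice regime\\ in two-component Bose gases in antiparallel magnetic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive rigorous results on the attractive half of the phase diagram of two-component Bose gases in antiparallel magnetic fields, with intracomponent coupling $g>0$ and intercomponent coupling $g_{\ua\da}<0$, in the lowest Landau level.
Near the collapse line $g_{\ua\da}=-g$, the thermodynamic limit has two regimes, distinguished by $y=\nu^2(g+g_{\ua\da})/|g_{\ua\da}|$, where $\nu$ is the filling factor of each component.
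The mean-field equation of state becomes exact for $y\to\infty$.
For $y\to0$ it fails however large $\nu$ is: the Abrikosov parameter tends to $2$ instead of about $1.16$, and the density contrast of any vortex lattice tends to zero.
On the collapse line, we prove for every particle number and flux that the first excited level is a triplet formed by exciting one pair, which had been supported only by small-system numerics.
We also find all the ground states on this line up to the population imbalance at which the excess particles form a Laughlin liquid coexisting with the pair condensate.
\end{abstract}

\maketitle

\section{Introduction}

Synthetic gauge fields allow neutral atoms to be placed in Landau levels \cite{Lin09}, and the sign of the field can be made to depend on the internal state \cite{Beeler13}.
A two-component Bose gas in such antiparallel fields is a bosonic counterpart of a quantum spin Hall (QSH) system \cite{Bernevig06,Liu09}.
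In the lowest Landau level (LLL), its ground state (GS) is controlled by the total filling factor $\nu_\tot$ and by the ratio $g_{\ua\da}/g$ of the two contact couplings.

Furukawa and Ueda \cite{FU14} mapped out this plane.
They used Gross-Pitaevskii (GP) theory at large $\nu_\tot$, where it predicts overlapping triangular vortex lattices throughout $-g<g_{\ua\da}<0$, and exact diagonalization at small $\nu_\tot$, where they found wide QSH regions.
They also showed that the gas collapses beyond the line $g_{\ua\da}=-g$, and constructed an exact pairing GS on that line.
Two questions about the attractive side remained open.
First, the state between the collapse line and the QSH regions was not identified, although they suggested that the vortex lattices extend there.
Second, they constructed an excited state on the line whose energy matched the numerical gap, but noted that they had no proof that it is the lowest one.

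In this paper, we settle the second question and answer the first one asymptotically close to the collapse line.
We work in the LLL on a sphere with $N_\phi=2S$ flux quanta and magnetic length $\ell$.
Our main results are as follows (see Table~\ref{tab}).

(i) For $N_\ua=N_\da$, let $\nu\simeq\nu_\tot/2$ be the filling factor of each component, and let $\beta$ be the effective Abrikosov parameter defined by the exact GS energy [Eq.~\eqref{eq:eos}].
Near the collapse line, $\beta$ tends to its GP value for $y=\nu^2(g+g_{\ua\da})/|g_{\ua\da}|\to\infty$ and to $2$ for $y\to0$.
In the latter limit, the contrast of any vortex lattice vanishes.
The GP region of the phase diagram therefore does not reach the collapse line at any filling factor.
It ends at $\nu_\tot\sim(1+g_{\ua\da}/g)^{-1/2}$, and this scaling is established from both sides.

(ii) For $g_{\ua\da}=-g$, all $N_\ua=N_\da\ge1$, and all $S\ge1/2$, the first excited level is a single triplet, and the neutral gap is
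\begin{equation}\label{eq:gap}
\Delta_n=\frac{g}{4\pi\ell^2}\,\frac{2S+1}{S(S+1)} .
\end{equation}

(iii) For $g_{\ua\da}=-g$ and $0\le N_\ua-N_\da\le S+1$, the GSs are precisely the states in which $N_\da$ pairs condense on top of a Laughlin state (with quasiholes if $N_\ua-N_\da<S+1$) of the excess particles.
Breaking a pair costs $g/(2\pi\ell^2)$ in the thermodynamic limit.

\begin{table}[b]
\caption{Regimes near the collapse line for balanced populations and $S\to\infty$. The filling factor is kept bounded away from zero.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{llll}
Regime & Energy & Further property & Section\\ \hline
$y=0$ & pairing state \cite{FU14} & exact neutral and spin gaps & \ref{sec:exact}\\
$y\to0^+$ & $\beta\to2$ & lattice contrast $O(\sqrt y)$ & \ref{sec:small}, \ref{sec:contrast}\\
$y\to\infty$ & $\beta-\beta_\GP\to0$ & $\beta_\GP<1.18$ & \ref{sec:large}\\
\end{tabular}
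\end{ruledtabular}
\end{table}

Several earlier studies bear on these results.
The present model and its lattice relatives have been examined further by exact diagonalization and pseudopotential arguments \cite{Repellin14,FU17}.
Closest to (i) is the Bogoliubov analysis of Yoshino {\it et al.} \cite{Yoshino19,Yoshino22}, which expands about a vortex lattice; our bounds assume no order.
Exact single-pair excitations are familiar from quantum Hall ferromagnets \cite{Kallin84} and flat-band superconductors \cite{Herzog22}.
What (ii) adds to such constructions is a lower bound on all the other states.
It is analogous to Aldous' spectral-gap identity \cite{Caputo10}, and especially to the theorem of Kim and Sau for the symmetric inclusion process \cite{KimSau}, from which we borrow the reduction to lowest-weight states.
Their comparison argument uses a basis of site occupations, whereas LLL densities at different points do not commute.
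We replace it by an operator version of the twisted Bochner method behind the Ohsawa-Takegoshi extension theorem \cite{OT87}, with weights modeled on those giving the optimal constant \cite{Blocki13,GuanZhou15}.
Finally, uniform gaps have recently been established for single-component quantum Hall parent Hamiltonians \cite{OpenAI_gap,Scheer26,Seidel26}.
Those results do not cover the coupling between opposite Landau levels considered here.

The paper proceeds as follows.
Section~\ref{sec:model} rewrites the Hamiltonian in terms of local occupation numbers.
Section~\ref{sec:attr} treats the region $-g<g_{\ua\da}<0$ and proves (i).
Section~\ref{sec:exact} treats the collapse line and proves (ii) and (iii).
Section~\ref{sec:summary} summarizes the results and states what remains open.
An inequality needed in Sec.~\ref{sec:exact} is proved in the Appendix.

\section{Model on a sphere}\label{sec:model}

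We consider the contact interaction
\begin{equation}
H=\sum_{\alpha,\alpha'=\ua,\da}\frac{g_{\alpha\alpha'}}2\int d^2r\,
\hat\Psi_\alpha^\dagger\hat\Psi_{\alpha'}^\dagger\hat\Psi_{\alpha'}\hat\Psi_\alpha ,
\qquad g_{\ua\ua}=g_{\da\da}=g>0,
\end{equation}
projected to the LLL on a sphere of area $A=4\pi S\ell^2$ \cite{Haldane83}.
The $\ua$ orbitals form a spin-$S$ multiplet of dimension $d=2S+1$, and the $\da$ orbitals are their complex conjugates.

Let $a_j$ ($j=0,\dots,2S$) annihilate an $\ua$ particle with $L_z=S-j$, and let $b_j$ annihilate a $\da$ particle in the conjugate orbital.
Both $j=0$ orbitals are localized at the same pole.
For $r\in\mathrm{SU}(2)$, represented by $U_r$, we write $O(r)=U_rOU_r^\dagger$, and we also use $r$ for the point to which this pole is carried.
The symbol $\int_r$ denotes the invariant integral normalized by $\int_r1=d$.
Thus $a_0^\dagger(r)$ creates the spin coherent state $|r\rangle$.
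With $P_r=|r\rangle\langle r|$, and $\theta$ the angle between $r$ and $r'$, we have
\begin{equation}\label{eq:coh}
\int_rP_r=1,\qquad |\langle r|r'\rangle|=\cos^{2S}\frac\theta2,\qquad
\int_{r'}|\langle r|r'\rangle|=\frac{d}{S+1}<2 .
\end{equation}

The local occupation numbers $n_\ua(r)=(a_0^\dagger a_0)(r)$ and $n_\da(r)=(b_0^\dagger b_0)(r)$ have integer eigenvalues and satisfy $\int_rn_\alpha=N_\alpha$.
The particle densities are $\epsilon\,n_\alpha(r)$ with $\epsilon=d/A$.
Introducing
\begin{equation}
D(r)=n_\ua(r)-n_\da(r),\qquad
\Hc=\frac12\int_rD^2,\qquad
V=\frac12\sum_\alpha\int_rn_\alpha(n_\alpha-1),
\end{equation}
and $N=N_\ua+N_\da$, we obtain
\begin{equation}\label{eq:H}
H=\epsilon\left[gV+g_{\ua\da}\int_rn_\ua n_\da\right]
=\epsilon\left[(g+g_{\ua\da})V-g_{\ua\da}\left(\Hc-\frac N2\right)\right].
\end{equation}
The su(1,1) generators $K_-=\sum_ja_jb_j$ and $K_+=K_-^\dagger$ are rotationally invariant and commute with every $D(r)$.
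The pairing state of Ref.~\cite{FU14} is $K_+^{N/2}|0\rangle$, on which $\Hc$ vanishes.

We need two standard facts about coherent states.
First, the map $O\mapsto\int_rP_rOP_r=\int_rP_r\tr(P_rO)$ on one-particle operators commutes with rotations.
Its eigenvalue on tensors of rank $J=0,\dots,2S$ is \cite{Berezin75}
\begin{equation}\label{eq:lambda}
\lambda_J=\frac{d\,\langle S,S;S,-S|J,0\rangle^2}{2J+1}
=\frac{(2S)!\,(2S+1)!}{(2S-J)!\,(2S+J+1)!}.
\end{equation}
These numbers decrease strictly with $J$, starting from $\lambda_0=1$ and $\lambda_1=S/(S+1)$.
Since none is zero, the $P_r$ span all one-particle operators.
The smoothing operation $(\Bc f)(r)=\int_{r'}|\langle r|r'\rangle|^2f(r')$ has the same eigenvalues on spherical harmonics.
At fixed wave number $q=J/(\ell\sqrt S)$, one has $\lambda_J\to e^{-q^2\ell^2/2}$ for $S\to\infty$.

Second, the reduced density matrix $\varrho$ of one component defines the Husimi distribution $Q(\varphi)=\pi^{-d}\langle\varphi|\varrho|\varphi\rangle$ on $\mathbb C^d$, where $|\varphi\rangle$ is a Glauber coherent state.
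Averages $\Ex$ over $Q$ give antinormally ordered expectation values.
Writing $\varphi(r)$ for the component of $\varphi$ along $|r\rangle$, we have
\begin{equation}\label{eq:husimi}
\Ex|\varphi(r)|^2=\langle n_\alpha\rangle+1,\qquad
\Ex|\varphi(r)|^4=\langle n_\alpha(n_\alpha-1)\rangle+4\langle n_\alpha\rangle+2 .
\end{equation}
An antinormally ordered operator $O$ with symbol $f$ acts in the Bargmann representation as multiplication by $f$ followed by an orthogonal projection.
Hence $\|O\Psi\|^2\le\Ex|f|^2$.

\section{Ground states for intercomponent attraction}\label{sec:attr}

In this section, we take $N_\ua=N_\da=N/2$ and $-g<g_{\ua\da}<0$, and set
\begin{equation}
\nu=\frac{N}{2d},\qquad t=\frac{g+g_{\ua\da}}{|g_{\ua\da}|},\qquad y=t\nu^2 .
\end{equation}
Then $H=\epsilon|g_{\ua\da}|(\Hc+tV-N/2)$.
We define $\beta$ by writing the lowest eigenvalue of $\Hc+tV$ as $\beta yd$.
Equivalently, with the total density $\rho=N/A$,
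\begin{equation}\label{eq:eos}
\frac{E_{\rm GS}}A=-\frac{\epsilon|g_{\ua\da}|}2\rho+\frac\beta4(g+g_{\ua\da})\rho^2 .
\end{equation}
In GP theory, the coefficient of the $\rho^2$ term is given by the Abrikosov parameter
\begin{equation}\label{eq:betaGP}
\beta_\GP=d\min_{\|\varphi\|=1}\int_r|\varphi(r)|^4\ge1 .
\end{equation}

\subsection{Uniqueness of the ground state}\label{sec:unique}

We first show that the GS is unique and has total angular momentum $L=0$.
The argument is Lieb's spin-reflection positivity \cite{Lieb89}.
It applies to every $g_{\ua\da}<0$, and explains why only $L=0$ GSs were found numerically on this side \cite{FU14}.

Since the two components occupy conjugate spaces, a state $\Psi$ can be viewed as a square matrix $X$ acting on the space of $N/2$ $\ua$ bosons, with $\|\Psi\|^2=\tr X^\dagger X$.
The operators $n_\ua(r)$ and $n_\da(r)$ multiply $X$ from the left and the right by the same Hermitian matrix $n_r$.
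Thus
\begin{equation}\label{eq:HX}
HX=hX+Xh-\epsilon|g_{\ua\da}|\int_rn_rXn_r ,
\end{equation}
where $h$ is the intracomponent interaction.
This commutes with $X\mapsto X^\dagger$, so the GS space is spanned by Hermitian matrices.
If $X$ is one of them, with eigenvalues $X_i$ and eigenvectors $|i\rangle$, its energy is $2\tr hX^2-\epsilon|g_{\ua\da}|\int_r\sum_{ij}X_iX_j|\langle i|n_r|j\rangle|^2$.
Replacing $X$ by $|X|$ cannot raise this value.
Therefore $|X|$ and $|X|-X$ lie in the GS space.

Let $Y\ge0$ lie in the GS space, and suppose $Yv=0$.
The expectation value of the eigenvalue equation in $v$ gives $\int_r\langle v|n_rYn_r|v\rangle=0$, and hence $Yn_rv=0$ for all $r$.
The kernel of $Y$ is thus invariant under all one-body operators.
These act irreducibly at fixed boson number, so $Y$ is either zero or positive definite.
Applying this to $|X|$ and $|X|-X$, we find that every Hermitian GS is definite.
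Two definite matrices cannot be orthogonal, and so the GS is unique.
Rotations preserve its positivity and therefore leave it invariant.

It follows that each orbital has mean occupation $\nu$, and that
\begin{equation}
\sigma=\|D(r)\Psi\|,\qquad g^{(2)}=\langle n_\alpha(r)[n_\alpha(r)-1]\rangle/\nu^2
\end{equation}
are independent of $r$ and $\alpha$ in the GS.
The pairing state corresponds to $X\propto1$, for which $\langle n_\alpha(n_\alpha-1)\rangle=N(N-2)/[2d(d+1)]\le2\nu^2$.
Using it as a trial state, we obtain
\begin{equation}\label{eq:apriori}
\frac{\sigma^2}{2y}+g^{(2)}=\beta\le2 .
\end{equation}

\subsection{Mean-field regime $y\gg1$}\label{sec:large}

We show that, for every system size,
\begin{equation}\label{eq:large}
\beta_\GP-\frac{2\nu+1}{\nu^2}\le\beta\le\beta_\GP+\frac4{\sqrt y}+\frac1{2y}.
\end{equation}
Near the collapse line $t$ is bounded, so $y\to\infty$ implies $\nu\to\infty$, and both errors vanish.

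The lower bound is a coherent-state estimate of the type used in Ref.~\cite{LSY09}.
By Eq.~\eqref{eq:betaGP} and $\Ex\|\varphi\|^2=d(1+\nu)$, we have $\int_r\Ex|\varphi(r)|^4\ge\beta_\GP\,d(1+\nu)^2$.
Equation~\eqref{eq:husimi} then gives
\begin{equation}
\nu^2\beta\ge\nu^2g^{(2)}\ge\beta_\GP(1+\nu)^2-4\nu-2\ge\beta_\GP\nu^2-2\nu-1 .
\end{equation}

For the upper bound, let $\varphi_0$ be a minimizer in Eq.~\eqref{eq:betaGP}, with annihilation operator $a_c$ and occupation number $n_c$.
We use the trial state $X\propto z^{-n_c/2}$ with $z=\tau/(1+\tau)$, which interpolates between the GP state ($\tau\to0$) and the pairing state ($\tau\to\infty$).
In the density matrix $X^2$, the modes orthogonal to $\varphi_0$ have independent geometric occupations of mean $\tau$, conditioned on their sum being at most $N/2$.
For any one such mode $a_\perp$, the conditioning multiplies the geometric distribution by a nonincreasing function.
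Hence $\langle n_\perp\rangle\le\tau$ and $\langle n_\perp(n_\perp-1)\rangle\le2\tau^2$.

Up to phases, $a_0(r)=\sqrt w\,a_c+\sqrt{1-w}\,a_\perp$ with $w=|\varphi_0(r)|^2$.
Only the terms $a_\perp^\dagger a_c$ and $a_c^\dagger a_\perp$ in $n_r$ fail to commute with $X$.
We find
\begin{align}
\|[n_r,X]\|^2&=2w(1-w)(1-\sqrt z)^2\langle n_c(n_\perp+1)\rangle\le wN/\tau,\\
\langle n_r(n_r-1)\rangle&=w^2\langle n_c(n_c-1)\rangle+4w(1-w)\langle n_cn_\perp\rangle+(1-w)^2\langle n_\perp(n_\perp-1)\rangle\notag\\
&\le w^2N^2/4+2wN\tau+2\tau^2 ,
\end{align}
where we have used $n_c\le N/2$ and $1-\sqrt z\le1/(1+\tau)$.
Since $\int_rw=1$ and $\int_rw^2=\beta_\GP/d$, integration gives
\begin{equation}
\beta y\le\frac\nu\tau+t\left(\beta_\GP\nu^2+4\nu\tau+2\tau^2\right).
\end{equation}
The choice $\tau=1/(2\sqrt t)$ completes the proof of Eq.~\eqref{eq:large}.

The planar triangular lattice has an Abrikosov parameter of about $1.16$ \cite{Kleiner64}.
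A nearly equal bound on the sphere is obtained as follows.
Superpose $L_z$ eigenstates $\varphi_j$ whose rings are spaced by $\sqrt{2\pi}\,\ell$ along a meridian, with squared norms proportional to their circumferences and with independent random phases, omitting two small polar caps.
The phase average of $|\sum_j\varphi_j|^4$ is $2(\sum_j|\varphi_j|^2)^2-\sum_j|\varphi_j|^4$.
For $S\to\infty$, each ring has the transverse density profile $e^{-x^2/\ell^2}$.
Poisson summation, followed by shrinking the caps, gives
\begin{equation}
\limsup_{S\to\infty}\beta_\GP\le2\sum_{j\in\mathbb Z}e^{-\pi j^2}-1<1.18 .
\end{equation}

\subsection{Pairing regime $y\ll1$}\label{sec:small}

We next show that, along any sequence of systems with $S\to\infty$, $y\to0$, and $\nu$ bounded away from zero,
\begin{equation}\label{eq:small}
\beta\to2,\qquad g^{(2)}\to2,\qquad\sigma^2/y\to0 .
\end{equation}
The filling factor may diverge along the sequence, and $S\to\infty$ may be taken first.
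Perturbation theory about the collapse line does not justify this result, because the gap \eqref{eq:gap} closes while the perturbation is extensive.
We instead use the classical idea that rotational invariance in many dimensions forces Gaussian fluctuations \cite{Diaconis87}.

Let $\xi=\varphi/\sqrt{1+\nu}$, with $\varphi$ distributed according to the Husimi function of the $\ua$ component.
Its projection on any normalized orbital has mean square $1$.
By Eqs.~\eqref{eq:husimi} and \eqref{eq:apriori},
\begin{equation}\label{eq:fourth}
0\le2-g^{(2)}=(1+1/\nu)^2\left[2-\Ex|\xi(r)|^4\right].
\end{equation}
In view of Eq.~\eqref{eq:apriori}, it suffices to prove $\liminf\Ex|\xi(r)|^4\ge2$.
We pass to a subsequence realizing this lower limit.

Equation~\eqref{eq:apriori} gives $\|(e^{i\theta D(r)}-1)\Psi\|\le|\theta|\sigma\le2|\theta|\sqrt y$.
On the $\ua$ density matrix, $e^{i\theta D(r)}$ acts as conjugation by $e^{i\theta n_\ua(r)}$, which transports $Q$ by the map $\varphi\mapsto e^{i\theta P_r}\varphi$.
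This map therefore changes the distribution of $\xi$ by at most $4|\theta|\sqrt y$ in the $L^1$ norm.

Fix an integer $M$, and place points $r_1,\dots,r_M$ along a great circle at spacing $\ell$.
With suitable phases, $\langle r_i|r_j\rangle\to e^{-(i-j)^2/4}$.
This is a positive definite matrix with no vanishing entry.
Gram-Schmidt orthonormalization identifies the span of the $|r_i\rangle$ with $\mathbb C^M$ in such a way that $|r_i\rangle\to v_i$, where the $v_i$ form a basis and $|r_1\rangle=v_1=(1,0,\dots,0)$.
The projection of $\xi$ on this span has mean square norm $M$.
Along a further subsequence, its distribution thus converges weakly to a probability measure $\bar Q$ on $\mathbb C^M$.
By the preceding paragraph, $\bar Q$ is invariant under all $e^{i\theta\pi_i}$, where $\pi_i=|v_i\rangle\langle v_i|$.

The unitary matrices preserving $\bar Q$ form a closed group.
Its complexified Lie algebra contains $\pi_i$, $[\pi_i,\pi_j]$, and
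\begin{equation}
[\pi_i,[\pi_i,\pi_j]]=\pi_i\pi_j+\pi_j\pi_i-2|\langle v_i|v_j\rangle|^2\pi_i .
\end{equation}
It therefore contains every $\pi_i\pi_j\propto|v_i\rangle\langle v_j|$, and the group is all of $\mathrm U(M)$.
The fourth moments $\Ex|\xi(r_1)|^4$ are bounded by $2$, so the second moment passes to the limit: $\Ex_{\bar Q}|\xi_1|^2=1$.
Invariance now gives $\Ex_{\bar Q}\|\xi\|^2=M$, and Fatou's lemma yields
\begin{equation}
\liminf\Ex|\xi(r_1)|^4\ge\Ex_{\bar Q}|\xi_1|^4
=\frac{2\,\Ex_{\bar Q}\|\xi\|^4}{M(M+1)}\ge\frac{2M}{M+1}.
\end{equation}
Since $M$ is arbitrary, Eq.~\eqref{eq:small} follows.

In particular, if we take the thermodynamic limit at fixed filling factor and then approach the collapse line, the equation of state is
\begin{equation}\label{eq:eos_small}
\frac{E_{\rm GS}}A=-\frac{|g_{\ua\da}|}{4\pi\ell^2}\rho+\frac12(g+g_{\ua\da})\rho^2\,[1+o(1)] .
\end{equation}
Each component is then bunched like a thermal field, with $g^{(2)}\to2$.
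This distinguishes the state both from the GP lattice ($g^{(2)}\approx1.16$) and from two Laughlin liquids ($g^{(2)}=0$).

\subsection{Suppression of the vortex lattice}\label{sec:contrast}

The finite-size GS is always uniform, so a lattice would appear through low-lying states that break the rotational symmetry.
We therefore consider an arbitrary normalized state with $\langle\Hc+tV\rangle\le2yd$.
This includes every state whose energy does not exceed that of the pairing state.
We show that its density profile $f(r)=\langle n_\ua(r)+n_\da(r)\rangle/2$ obeys
\begin{equation}\label{eq:contrast}
\frac1{\nu d}\int_r|f-\Bc f|\le8\sqrt2\left(1+\frac1\nu\right)\sqrt y .
\end{equation}
The left-hand side measures the lattice contrast, because $\Bc$ preserves a constant density but almost erases a vortex lattice.
For the shortest reciprocal vectors of the triangular lattice, $e^{-q^2\ell^2/2}=e^{-2\pi/\sqrt3}<0.03$.

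Let $f_\alpha(r)=\langle n_\alpha(r)\rangle$ and $C=[n_\alpha(r'),n_\alpha(r)]$.
Equation~\eqref{eq:coh} implies $\int_{r'}[P_{r'},[P_{r'},P_r]]=2P_r-2\int_{r'}|\langle r|r'\rangle|^2P_{r'}$.
Second quantization of this identity gives
\begin{equation}
|f_\alpha-\Bc f_\alpha|(r)=\frac12\left|\int_{r'}\langle[D(r'),C]\rangle\right|
\le\int_{r'}\|D(r')\Psi\|\,\|C\Psi\| .
\end{equation}
The antinormal symbol of $C$ is $\pm2i\operatorname{Im}[\langle r'|r\rangle\varphi(r')^*\varphi(r)]$, since the reordering constants cancel.
With $\mu_\alpha(r)=\Ex|\varphi(r)|^4$ evaluated for component $\alpha$, we thus have
$\|C\Psi\|^2\le2|\langle r|r'\rangle|^2[\mu_\alpha(r)+\mu_\alpha(r')]$.
The Cauchy-Schwarz inequality with the weight $|\langle r|r'\rangle|$, together with Eq.~\eqref{eq:coh}, leads to
\begin{equation}
\int_r|f_\alpha-\Bc f_\alpha|\le4\,\langle2\Hc\rangle^{1/2}\left(\int_r\mu_\alpha\right)^{1/2}.
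\end{equation}
By assumption, $\langle2\Hc\rangle\le4yd$ and $\frac12\sum_\alpha\int_r\mu_\alpha=\langle V\rangle+(4\nu+2)d\le2(1+\nu)^2d$.
Averaging over $\alpha$ proves Eq.~\eqref{eq:contrast}.

An excess energy $o(d)$, such as that caused by an infinitesimal pinning potential, does not affect this bound in the thermodynamic limit.
A lattice of a given contrast thus requires $(1+\nu)^2t$ to exceed a positive constant.
This is the same scale on which Eq.~\eqref{eq:large} guarantees the GP equation of state.

\section{Exact spectrum on the collapse line}\label{sec:exact}

We now set $g_{\ua\da}=-g$, so that $H=g\epsilon(\Hc-N/2)$, and allow $N_\ua\ge N_\da$.
Section~\ref{sec:reduce} reduces the problem to one inequality, which is proved in Sec.~\ref{sec:proof}.
We then derive the gap in Sec.~\ref{sec:gap} and the imbalanced GSs in Sec.~\ref{sec:imb}.

\subsection{Reduction to lowest-weight states}\label{sec:reduce}

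Let $\mathcal W_{k,m}$ be the space of states with $k$ $\ua$ particles and $m$ $\da$ particles that are annihilated by $K_-$.
It is the orthogonal complement of the range of $K_+$.
The operator $K_+$ is injective because $[K_-,K_+]=N+d>0$.
The sector $(N_\ua,N_\da)$ therefore decomposes as
\begin{equation}\label{eq:decomp}
\bigoplus_{j=0}^{N_\da}K_+^j\,\mathcal W_{N_\ua-j,\,N_\da-j}.
\end{equation}
Since $\Hc$ commutes with $K_\pm$, its spectrum is the union, with multiplicities, of its spectra on these lowest-weight spaces.

Let $\Pi(r)$ project onto $n_\ua(r)=0$.
Because $D$ is an integer, $D(D-1)/2$ is nonnegative.
When $n_\ua=0$, it equals $n_\da(n_\da+1)/2\ge n_\da$.
Using $\int_rD=k-m$, we obtain for a normalized state
\begin{equation}\label{eq:HR}
\langle\Hc\rangle\ge\frac{k-m}2+\Rc,\qquad\Rc\equiv\int_r\|\Pi(r)\,b_0(r)\Psi\|^2 .
\end{equation}
The quantity $\Rc$ counts the $\da$ particles that have no $\ua$ particle at their position.
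Our central claim is that
\begin{equation}\label{eq:key}
\Rc\ge\frac m{k(S+1)}\qquad\text{for }\Psi\in\mathcal W_{k,m},\quad k,m\ge1,
\end{equation}
with strict inequality for $k\ge2$.

\subsection{Lower bound on the number of unpaired particles}\label{sec:proof}

We suppress the argument $r$ from now on.
The total angular momentum has the components
\begin{equation}
L_-=L_+^\dagger=\sum_{j=1}^{2S}s_j\,(a_j^\dagger a_{j-1}-b_{j-1}^\dagger b_j),\qquad
L_z=\sum_{j=0}^{2S}(S-j)(a_j^\dagger a_j-b_j^\dagger b_j),
\end{equation}
with $s_j=\sqrt{j(d-j)}$.
Let $\partial$ and $\db$ be the left-invariant derivatives on SU(2) that act on rotated operators as
\begin{equation}
\partial O=[L_-,O],\qquad\db O=-[L_+,O].
\end{equation}
They are complex conjugates of each other and satisfy $[\partial,\db]O=2[L_z,O]$.
The state $\Psi$ is independent of $r$.
For Fock-space-valued functions of $r$, invariance of the integral gives $\int_r\langle\partial u,v\rangle=-\int_r\langle u,\db v\rangle$, and likewise with $\partial$ and $\db$ exchanged.

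The condition $K_-\Psi=0$ makes the local pair amplitude $a_0b_0\Psi$ a total derivative.
Indeed, $\partial(a_jb_{j-1})=s_j(a_jb_j-a_{j-1}b_{j-1})$, so that
\begin{equation}\label{eq:u}
u=-\sum_{j=1}^{2S}\frac{d-j}{d\,s_j}\,a_jb_{j-1}\Psi
\end{equation}
satisfies
\begin{equation}\label{eq:du}
\partial u=\left(a_0b_0-\frac{K_-}d\right)\Psi=a_0b_0\Psi,\qquad[\partial,\db]u=2u .
\end{equation}
The second relation holds because $[L_z,a_jb_{j-1}]=a_jb_{j-1}$.

Next, consider $G=(n_\ua+1)^{-1}a_0$, which obeys $Ga_0^\dagger=1$ and $a_0^\dagger G=1-\Pi$.
We have $\db G=-\sqrt{2S}\,[a_0^\dagger,G]\,a_1=\sqrt{2S}\,\Pi a_1$ and $\db b_0=0$.
Hence
\begin{equation}
\omega\equiv Gb_0\Psi=(n_\ua+1)^{-1}\partial u
\qquad\text{satisfies}\qquad
\db\omega=\sqrt{2S}\,a_1\Pi b_0\Psi .
\end{equation}
Thus $\omega$ fails to be holomorphic only through unpaired $\da$ particles.
We evaluate $\int_r\langle\partial u,\omega\rangle$ in two ways.
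Directly,
\begin{equation}\label{eq:direct}
\int_r\langle\partial u,(n_\ua+1)^{-1}\partial u\rangle=\int_r\langle b_0\Psi,(1-\Pi)b_0\Psi\rangle=m-\Rc .
\end{equation}
By parts, the same quantity equals $-\sqrt{2S}\int_r\langle a_1^\dagger\Pi u,\Pi b_0\Psi\rangle$.
With $n_1=a_1^\dagger a_1$, the Cauchy-Schwarz inequality gives
\begin{equation}\label{eq:CS}
(m-\Rc)^2\le2S\,\Rc\int_r\langle u,(n_1+1)\Pi u\rangle .
\end{equation}

In the Appendix, we prove that any smooth $u$ with $k-1$ $\ua$ particles and $[\partial,\db]u=2u$ obeys
\begin{equation}\label{eq:weighted}
2S\int_r\langle u,(n_1+1)\Pi u\rangle\le c\int_r\langle\partial u,(n_\ua+1)^{-1}\partial u\rangle,
\qquad c=k(S+1)-1 .
\end{equation}
For $k\ge2$, this inequality is strict unless $\Pi u$ vanishes identically.

If $\Rc=m$, Eq.~\eqref{eq:key} holds strictly.
Otherwise Eq.~\eqref{eq:CS} shows that $\Rc>0$ and that $\Pi u$ is not identically zero.
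Equations~\eqref{eq:direct}--\eqref{eq:weighted} then give $m-\Rc\le c\,\Rc$, with strict inequality for $k\ge2$.
This proves Eq.~\eqref{eq:key}.

\subsection{Neutral gap}\label{sec:gap}

For $N_\ua=N_\da$, only the spaces $\mathcal W_{k,k}$ occur in Eq.~\eqref{eq:decomp}.
The space with $k=0$ gives the pairing GS.
The space with $k=1$ consists of the traceless one-particle matrices $X$, on which $\Hc X=X-\int_rP_rXP_r$.
It gives one multiplet for each $L=J=1,\dots,2S$, with excitation energy
\begin{equation}
E_J-E_{\rm GS}=g\epsilon\,(1-\lambda_J)\ \longrightarrow\ \frac g{2\pi\ell^2}\left(1-e^{-q^2\ell^2/2}\right).
\end{equation}
The lowest of these is the $J=1$ triplet of Ref.~\cite{FU14}, at $g\epsilon/(S+1)$.
For every $k\ge2$, Eqs.~\eqref{eq:HR} and \eqref{eq:key} give $\Hc>1/(S+1)$ on $\mathcal W_{k,k}$.
The triplet is therefore the entire first excited level, and Eq.~\eqref{eq:gap} holds for all particle numbers and fluxes.

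\subsection{Coexistence of the pair condensate and a Laughlin liquid}\label{sec:imb}

Let $I=N_\ua-N_\da\ge0$.
Equation~\eqref{eq:HR} gives $\Hc\ge I/2$, or $H\ge-g\epsilon N_\da$.
By Eq.~\eqref{eq:key}, equality is impossible in any summand of Eq.~\eqref{eq:decomp} with $j<N_\da$.
The remaining summand is built on states $\Phi$ of $I$ $\ua$ particles alone, for which $\Hc=I/2+V$.
The bound is thus attained precisely by
\begin{equation}\label{eq:imb}
\Psi=K_+^{N_\da}\Phi\quad\text{with}\quad V\Phi=0,\qquad E=-g\epsilon N_\da .
\end{equation}

The solutions of $V\Phi=0$ are well known \cite{Haldane83,Read96}.
In stereographic coordinates, they are $\prod_{i<j}(z_i-z_j)^2$ times a symmetric polynomial of degree at most $2S-2(I-1)$ in each variable.
They exist if and only if $I\le S+1$.
In this range, Eq.~\eqref{eq:imb} gives all the GSs, and their number is $\binom{2S-I+2}{I}$, independently of $N_\da$.
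At $I=S+1$, the GS is unique, and $\Phi$ is the Laughlin state at filling $1/2$.

The relation $[K_-,K_+]=N+d$ gives $\langle K_+K_-\rangle=N_\da(N_\ua+2S)$ in all these states.
This is of order $A^2$ at any nonzero density of $\da$ particles, so the pairs remain condensed.
Finally, for $S\ge1$, changing $I$ from $0$ to $2$ at fixed $N$ costs exactly
\begin{equation}
\Delta_s=g\epsilon\ \longrightarrow\ \frac g{2\pi\ell^2}.
\end{equation}
The pairing state thus retains a spin gap in the thermodynamic limit, although its neutral gap closes.

\section{Summary and outlook}\label{sec:summary}

We have refined the attractive half of the phase diagram of Ref.~\cite{FU14}.
The mean-field vortex-lattice region is separated from the collapse line by a pairing regime of width $1+g_{\ua\da}/g\sim\nu_\tot^{-2}$ at large filling factors.
Deep in this regime, the equation of state is given by Eq.~\eqref{eq:eos_small}, and the lattice contrast tends to zero.
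On the line itself, we have determined the neutral and spin gaps, and all the GSs up to the Laughlin imbalance.

Our bounds do not decide whether the two regimes are separated by a sharp transition.
They neither exclude a faint density modulation at small nonzero $y$ nor prove that pair condensation survives there.
We expect a uniform, spin-gapped pair superfluid that freezes at $y=O(1)$, but this remains a conjecture.
We have also not proved the stability of the QSH states, whose ranges in $g_{\ua\da}/g$ still rest on the numerical work of Ref.~\cite{FU14}.
The recent stability theorem for the fermionic Laughlin gap under one-body potentials \cite{OpenAI_stab} suggests a route to that problem, if it can be extended to bosons and to two-body perturbations.

\appendix*
\section{Proof of the weighted inequality}

We prove Eq.~\eqref{eq:weighted}.
Write $n=n_\ua(r)$ and $F=a_0^\dagger a_1$.
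A sequence $f_n$ defines an operator by substitution of $n$.
On states with $k-1$ $\ua$ particles, $n+n_1\le k-1$.
A sequence standing immediately to the right of $F$, or to the left of $F^\dagger$, is therefore needed only for $n\le k-2$.
The definitions of $\partial$ and $\db$ give
\begin{equation}\label{eq:rules}
\db f_n=\sqrt{2S}\,F\,(f_{n+1}-f_n),\qquad
\partial(Ff_n)=\sqrt{2S}\,\big[(n+1)n_1f_n-n(n_1+1)f_{n-1}\big].
\end{equation}

We first choose the weights.
For $0\le n\le k-1$, we have $c-n\ge kS>0$, and we set
\begin{equation}\label{eq:weights}
x_n=\frac1{c-n},\qquad
\eta_n=x_n^2\left[kS^2+\sum_{j=n}^{k-2}\frac{c-j}{j+1}\right],\qquad
\zeta_n=\frac1{n+1}-\eta_n .
\end{equation}
These satisfy
\begin{equation}\label{eq:bounds}
Sx_n\le\eta_n\le\frac1{n+1},
\end{equation}
where the first inequality is strict for $n\le k-2$.
Indeed, all three members equal $1/k$ at $n=k-1$.
If Eq.~\eqref{eq:bounds} holds at $n+1$, then
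\begin{align}
\frac{\eta_n}{x_n^2}&\ge S(c-n-1)+\frac{c-n}{n+1}>S(c-n),\\
\frac{\eta_n}{x_n^2}&\le\frac{(c-n-1)^2}{n+2}+\frac{c-n}{n+1}\le\frac{(c-n)^2}{n+1},
\end{align}
where the first line uses $c-n>kS>S(n+1)$.
In particular, $\eta_n$ and $\zeta_n$ are nonnegative.

Note that $1-x_n=x_n/x_{n+1}$ and $1+x_{n+1}=x_{n+1}/x_n$.
Multiplying the recursion $\eta_n/x_n^2=\eta_{n+1}/x_{n+1}^2+1/[(n+1)x_n]$ by $x_nx_{n+1}$, we obtain the two equivalent relations
\begin{align}
\Delta_n^{\eta}\equiv\eta_{n+1}-\eta_n&=\eta_{n+1}x_n-\zeta_nx_{n+1},\label{eq:rec1}\\
\eta_{n+1}(1-x_n)+\zeta_n(1+x_{n+1})&=\frac1{n+1}.\label{eq:rec2}
\end{align}
Define $p_n=\eta_{n+1}x_n+\zeta_nx_{n+1}$.
Multiplying Eq.~\eqref{eq:rec2} by $x_n$ and by $x_{n+1}$ gives
\begin{equation}\label{eq:p}
p_n-\eta_{n+1}x_n^2=\frac{x_n}{n+1},\qquad
p_n+\zeta_nx_{n+1}^2=\frac{x_{n+1}}{n+1}.
\end{equation}

We next record two integrations by parts.
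Using $[\partial,\db]u=2u$, $\partial\eta_n=(\db\eta_n)^\dagger$, and Eq.~\eqref{eq:rules}, we find the Bochner identity
\begin{equation}\label{eq:bochner}
\int_r\langle\db u,\eta_n\db u\rangle
=\int_r\Big\{\langle\partial u,\eta_n\partial u\rangle-2\langle u,\eta_nu\rangle
+\sqrt{2S}\,\re\big[\langle u,F\Delta_n^\eta\partial u\rangle-\langle\db u,F\Delta_n^\eta u\rangle\big]\Big\}.
\end{equation}
From $\int_r\partial\langle u,Fp_nu\rangle=0$, we also have
\begin{equation}\label{eq:parts}
\int_r\big[\langle\db u,Fp_nu\rangle+\langle u,Fp_n\partial u\rangle\big]=-\int_r\langle u,\partial(Fp_n)\,u\rangle .
\end{equation}

Now consider the sum of squares
\begin{equation}\label{eq:sos}
0\le\int_r\Big\|\eta_n^{1/2}\big(\db u+\sqrt{2S}\,Fx_nu\big)\Big\|^2
+\int_r\Big\|\zeta_n^{1/2}\big(\partial u+\sqrt{2S}\,x_{n+1}F^\dagger u\big)\Big\|^2 .
\end{equation}
Its integrand is
\begin{equation}
\begin{split}
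&\langle\db u,\eta_n\db u\rangle+\langle\partial u,\zeta_n\partial u\rangle
+2\sqrt{2S}\,\re\big[\langle\db u,F\eta_{n+1}x_nu\rangle+\langle u,F\zeta_nx_{n+1}\partial u\rangle\big]\\
&\qquad+2S\,\big\langle u,\big[(n+1)n_1\eta_{n+1}x_n^2+n(n_1+1)\zeta_{n-1}x_n^2\big]u\big\rangle .
\end{split}
\end{equation}
We eliminate the first term by Eq.~\eqref{eq:bochner}.
By Eq.~\eqref{eq:rec1}, both mixed terms then carry the coefficient $\sqrt{2S}\,p_n$, and Eq.~\eqref{eq:parts} removes them.
Since $\eta_n+\zeta_n=1/(n+1)$, Eq.~\eqref{eq:sos} becomes
\begin{equation}
\int_r\langle\partial u,(n+1)^{-1}\partial u\rangle\ge\int_r\langle u,\Theta u\rangle ,
\end{equation}
where
\begin{equation}
\begin{split}
\Theta&=2\eta_n+2S(n+1)n_1\,(p_n-\eta_{n+1}x_n^2)-2S\,n(n_1+1)\,(p_{n-1}+\zeta_{n-1}x_n^2)\\
&=2\eta_n+2S\,n_1x_n-2S(n_1+1)\,x_n(1-\Pi)\\
&=2(\eta_n-Sx_n)+\frac{2S}c(n_1+1)\Pi .
\end{split}
\end{equation}
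The second line follows from Eq.~\eqref{eq:p}.
By Eq.~\eqref{eq:bounds}, the first term in the last line is nonnegative, and it is strictly positive at $n=0$ when $k\ge2$.
This proves Eq.~\eqref{eq:weighted}, including the statement about strictness.

\end{document}
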